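# Broken time-space symmetry is sufficient for directed current

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical particle moving without friction in a periodic potential $U(X)$ under a periodic homogeneous field $E(t)$ carries no ensemble current if one of two time-space symmetries holds. We prove the converse. For all analytic $U$ and $E$ that break both symmetries, a family of thermal ensembles carries a nonzero current for almost all parameter values. If $E(t)$ is neither symmetric nor antisymmetric under a half-period shift, the Maxwell and Gibbs ensembles already do so, in every nonconstant smooth potential. No ergodicity is assumed, and neither the amplitudes nor the frequency need be small or large. Finally we compute the current of fast particles and show that it must reverse as a function of the initial speed.

## I. Introduction

Forces with zero mean can drive a steady flow of particles. The effect underlies ratchet transport in many systems, including cold atoms in driven optical lattices [1,2]. The standard tool for predicting it is the symmetry analysis of Flach, Yevtushenko and Zolotaryuk [3]. It lists the symmetries that force the current to vanish, and one expects a current once all of them are broken. This last step is an appeal to Curie's principle, and it leaves room for other mechanisms of cancellation [2]. Sufficient conditions have been derived by perturbation theory for slow or fast driving, but they cover only some waveforms [4,5].

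We study this question for the dissipationless equation of Ref. [3],

$$\ddot X+\varepsilon U'(X)+\lambda E(t)=0. \tag{1}$$

The functions $U$ and $E$ are smooth and nonconstant, with zero mean and least period $2\pi$. Other periods are absorbed in the real amplitudes $\varepsilon$ and $\lambda$. Our aim is to show that for analytic $U$ and $E$ the list of symmetries in Ref. [3] is complete.

## II. Symmetries and currents

As in Ref. [3], $E$ has the symmetry $\hat E_s$ if it is even about some time, and $\hat E_{sh}$ if $E(t+\pi)=-E(t)$. We call $U$ even if it is even about some point. The two symmetries of (1) are

- $\hat S_a$: $U$ is even and $E$ has $\hat E_{sh}$;
- $\hat S_b$: $E$ has $\hat E_s$.

Let $a$ and $\xi$ be the periodic functions of zero mean with $\dot a=-E$ and $\dot\xi=a$. For any constant $\tau$,

$$a(\tau-t)\equiv-a(t)\ \Rightarrow\ \hat E_s,\qquad a(t+\tau)\equiv-a(t)\ \Rightarrow\ \hat E_{sh}. \tag{2}$$

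In the second case $2\tau$ is a period and $\tau$ is not, so $\tau=\pi$ modulo $2\pi$.

Put $P=\dot X$. The trajectory started from $(X_0,P_0)$ at time $t_0$ has the mean velocity $V=\lim_{t\to\infty}X(t)/t$, which exists for almost all initial data (Sec. III). We take $t_0$ uniform over a period, and the initial density

$$\rho\propto e^{-\beta P_0^2/2}\,g(X_0),\qquad g=\exp\left(-\kappa_1U-\kappa_2U'^2\right). \tag{3}$$

This is thermal equilibrium in a static potential built from $U$. It has zero initial current and respects each symmetry that (1) possesses. The *Maxwell ensemble* of Refs. [2,3] has $g=1$. The *Gibbs ensemble* has $\kappa_1=\beta\varepsilon$ and $\kappa_2=0$. Other values of $\kappa_1$ describe a change of the lattice depth at $t_0$. The current $J$ is the ensemble average of $V$.

**Theorem 1.** *Let $U$ and $E$ be real analytic. If $\hat S_a$ or $\hat S_b$ holds, then $J=0$ for all parameters. If neither holds, there is a nonzero polynomial $\Pi(\varepsilon,\lambda)$ such that, whenever $\Pi(\varepsilon,\lambda)\ne0$, we have $J\ne0$ for almost all $(\beta,\kappa_1,\kappa_2)$. One may fix $\kappa_2=0$ if $U$ is even, or if it attains its maximum or its minimum only once per period.*

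The first assertion is the argument of Ref. [3]. Each symmetry preserves $\rho$ and reverses $V$. For $\hat S_b$ one uses that forward and backward time averages agree almost everywhere.

When the field alone breaks both symmetries, no freedom in $g$ is needed. Angular brackets will denote averages over a period. Let $v(P,X)=\langle V(X,P,t_0)\rangle_{t_0}$, and let $v_e$ be the part of $v$ that is even in $P$. Set $\vartheta=0$ for the Maxwell ensemble and $\vartheta=1$ for the Gibbs ensemble. For large $Q$ define

$$\mathcal J_\vartheta(Q)=\Big\langle \frac Qu\,v_e(u,X)\Big\rangle_X,\qquad u=\sqrt{Q^2-2\vartheta\varepsilon U(X)}. \tag{4}$$

Thus $\mathcal J_0$, which is defined for almost every $Q>0$, is the current of two uniform beams with velocities $\pm Q$. Up to normalization, $\mathcal J_1$ is the current of the energy shell $Q^2/2$.

**Theorem 2.** *Let $U$ be smooth, and let $E$ be real analytic with neither $\hat E_s$ nor $\hat E_{sh}$. For each of the two ensembles there is a nonzero polynomial $\Pi(\varepsilon,\lambda)$ with the following property. Whenever $\Pi(\varepsilon,\lambda)\ne0$, we have $J\neq0$ except at isolated values of $\beta$, and*

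$$\mathcal J_\vartheta(Q)=C\,Q^{-\nu}\left[1+O(Q^{-2})\right]$$

*for some $C\neq0$ and some even $\nu\ge8$.*

Asymptotic statements about $V$ are understood outside the null set where it is undefined.

## III. The regime of large velocities

### Expansion of the mean velocity

With $p=P-\lambda a(t)$, Eq. (1) has the periodic Hamiltonian $H=(p+\lambda a)^2/2+\varepsilon U$. We look for invariant tori $P=c+w(X,t)$, where

$$c=I+\lambda a(t),\qquad \langle w\rangle_X=0,$$

and $I$ is a constant. Let $\partial_X^{-1}$ be the antiderivative of zero mean, and put $U_m=\partial_X^{-m}U$. The invariance condition is

$$R\equiv cw+\partial_X^{-1}\partial_tw+\tfrac12\left(w^2-\langle w^2\rangle_X\right)+\varepsilon U=0. \tag{5}$$

Divide by $c$ and iterate, starting from $w=0$. Each step fixes one more power of $1/c$. This gives a formal series $w=-\varepsilon U/c+\dots$, whose coefficients are polynomials in $\varepsilon,\lambda\dot a,\lambda\ddot a,\dots$ with smooth periodic dependence on $X$. Define

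$$K(I)=\tfrac12\langle c^2+w^2\rangle_{X,t}.$$

Let $c_0=P_0+O(1/P_0)$ be the formal solution of $P_0=c_0+w(X_0,t_0;c_0)$.

**Proposition.** *Fix $\varepsilon$ and $\lambda$. All trajectories satisfy $|P(t)|\le|P_0|+\mathrm{const}$, and $V$ exists almost everywhere. As $P_0\to\pm\infty$,*

$$V\simeq K'\big(c_0-\lambda a(t_0)\big) \tag{6}$$

*to all orders in $1/P_0$, uniformly in $X_0$ and $t_0$.*

*Proof.* Truncate $w$ after the term $c^{-N}$, and define $K$ and $R$ with this truncation. Then $R=O(|I|^{-N})$, together with its derivatives. Put $S=\partial_X^{-1}w+S_0(t,I)$, where $S_0$ has zero time average and

$$\partial_tS_0=K-\tfrac12\langle c^2+w^2\rangle_X.$$

The function $IX+S$ generates the canonical transformation

$$p=I+w,\qquad \theta=X+\partial_IS=X-\lambda\xi(t)+O(I^{-2}).$$

The new Hamiltonian is $K(I)+R$. We have $K''=1+O(I^{-4})$, and the higher derivatives of $K$ are $O(I^{-4})$. The variational equations therefore have bounded coefficients. Hence the period map is

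$$(\theta,I)\mapsto(\theta+2\pi K'(I),I)+O(|I|^{-N})$$

in every $C^\ell$ norm.

We use Moser's small twist theorem [6] in the following form. There are $\ell$ and $\eta_0>0$, independent of $\alpha\in\mathbb R$ and $\delta\in(0,1)$, with this property. Suppose a map

$$\theta_1=\theta+\alpha+\delta(2\pi y+\varphi_1),\qquad y_1=y+\delta\varphi_2$$

of the annulus $0\le y\le1$ has the intersection property, and $\|\varphi_{1,2}\|_{C^\ell}<\eta_0$. Then it has an invariant curve encircling the annulus.

Our map is exact symplectic, so it has the intersection property. Put $I=I_*+\delta y$ with $\delta=|I_*|^{-N/3}$. Then $\varphi_1=O(I_*^{-4}+\delta^2)$ and $\varphi_2=O(\delta)$. So every such band with large $|I_*|$ contains an invariant curve.

These curves confine a fast trajectory to $|I(t)-I(t_0)|=O(\delta)$ for all $t$. Consequently $\dot\theta=K'(I(t_0))+O(\delta)$, while $X-\theta$ is bounded. Since $N$ is arbitrary, (6) follows. The curves also give the bound on $P(t)$, and they enclose invariant regions of finite volume. Birkhoff's theorem on these regions gives the existence of $V$. ∎

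By dominated convergence, $J$ is also the long-time average of the ensemble velocity.

Averaging (6) over $t_0$ gives

$$v(P,X)\simeq P+\sum_{l\ge1}v_l(X)P^{-l}, \tag{7}$$

with the same coefficients for both signs of $P$. Each $v_l$ is a *polynomial* in $\varepsilon$ and $\lambda$. Each of its terms is a function of $X$ times a product of time averages of monomials in $a,\dot a,\dots$. By the homogeneity of (5), a term $\varepsilon^q\lambda^r$ containing $d$ time derivatives has

$$l=2q+r+d-1. \tag{8}$$

### Reduction to one coefficient

Up to positive normalizing factors, the currents in Theorems 1 and 2 are respectively

$$\int_0^\infty e^{-\beta P^2/2}\langle g\,v_e\rangle_X\,dP,\qquad \int e^{-\beta h}\langle v_e/u\rangle_X\,dh. \tag{9}$$

In the second integral $u^2=2(h-\vartheta\varepsilon U)$, and $X$ is restricted to $u^2>0$. Both are Laplace transforms in $\beta$, and the first is jointly analytic in $(\beta,\kappa_1,\kappa_2)$.

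Suppose that one coefficient in the expansion of $\langle gv_e\rangle_X$, for one choice of $g$, or of $\mathcal J_\vartheta$, is a nonzero polynomial $\Pi(\varepsilon,\lambda)$. Where $\Pi\ne0$, the corresponding function behaves as a nonzero power at infinity. By uniqueness of the Laplace transform, $J$ is then a nonzero analytic function. This gives the conclusions of the theorems, apart from the bound $\nu\ge8$, which is proved in Sec. VI.

It therefore suffices to find one nonzero monomial in one coefficient. We may look for it at low order in $\varepsilon$, although $\varepsilon$ is not small. The contribution of the chaotic region never has to be computed.

### The first two orders in $\varepsilon$

Write $w=\varepsilon w_1+\varepsilon^2w_2+\dots$. Equation (5) gives

$$w_1=-\sum_{m\ge0}(-1)^my_mU_m,\qquad y_m=(c^{-1}\partial_t)^mc^{-1}. \tag{10}$$

We also have $c_0=P_0-\varepsilon w_1+\varepsilon^2(w_1\partial_cw_1-w_2)+\dots$. Denoting the $\varepsilon^q$ coefficient of $v$ by $v^{(q)}$, we obtain from (6)

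$$v^{(1)}=-\langle w_1|_{c=P}\rangle_t, \tag{11}$$

$$\langle v^{(2)}\rangle_X=\tfrac12\partial_P\Big[\langle w_1^2|_{c=P}\rangle_{X,t}+\langle w_1^2|_{c=P+\lambda a(t)-\lambda a(t_0)}\rangle_{X,t,t_0}\Big]. \tag{12}$$

These series can be written in closed form. The series $Y(\eta)=\sum(-\eta)^my_m$ is the unique formal solution of $\eta\,\partial_tY+cY=1$. The function $F=\exp[-\int_0^\sigma c(t-\eta\sigma')\,d\sigma']$ satisfies $(\eta\partial_t+c)F=-\partial_\sigma F$. Introduce the increments

$$D_s(t)=\xi(t+s)-\xi(t).$$

For $c=P+\lambda a(t)-\lambda a(t_0)$ we then have

$$Y(\eta)=\int_0^\infty d\sigma\,e^{-P\sigma}\exp\Big\{\frac\lambda\eta\big[D_s(t)-s\,a(t_0)\big]\Big\},\qquad s=-\eta\sigma. \tag{13}$$

Here the last exponential is Taylor expanded in $\sigma$ and integrated term by term, $\sigma^n\mapsto n!P^{-n-1}$. The case $c=P$ is obtained by putting $t_0=t$.

Define two functions of $s$, with Taylor coefficients $M_{r,n}$ and $B_{r,n}$:

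$$M_r(s)=\big\langle[D_s(t)-s\,a(t)]^r\big\rangle_t=O(s^{2r}),$$

$$B_r(s)=\int_0^s\big\langle[D_s(\tau)-s\,a(\tau+s')]^r\big\rangle_\tau\,ds'+s\big\langle[D_s(\tau)-s\,a(t_0)]^r\big\rangle_{\tau,t_0}=O(s^{r+1}).$$

Since $\eta^m$ stands for $\partial_X^{-m}$, Eqs. (11) and (13) give

$$v^{(1)}=\sum_{r,n}\frac{\lambda^r}{r!}(-1)^n\,n!\,M_{r,n}\,U_{n-r}(X)\,P^{-n-1}. \tag{14}$$

For (12) we use $\langle w_1^2\rangle_X=\sum_k|\hat U_k|^2Y(\eta_k)Y(-\eta_k)$, where $\hat U_k$ are the Fourier coefficients and $\eta_k=1/(ik)$. By the convolution rule, $Y(\eta)Y(-\eta)$ is the transform of

$$-\frac1\eta\int_0^s\exp\Big\{\frac\lambda\eta\big[D_s(t-s')-s\,a(t_0)\big]\Big\}ds'.$$

The two averages in (12) produce the two terms of $B_r$. Therefore

$$\langle v^{(2)}\rangle_X=\frac12\sum_{r,n}\frac{\lambda^r}{r!}(-1)^n(n+1)!\,B_{r,n}\,\langle UU_{n-r-1}\rangle\,P^{-n-2}. \tag{15}$$

We shall use two elementary facts. First, $\langle UU_m\rangle$ vanishes for odd $m$ and equals $(-1)^{m/2}\langle U_{m/2}^2\rangle\ne0$ for even $m$. Second, a finite sum $\sum_js^jF_j(s)$ with $2\pi$-periodic $F_j$ determines each $F_j$. To see this, evaluate it at $s+2\pi n$ for all integers $n$.

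## IV. The case of a modulated density

To prove Theorem 1, suppose that all coefficients of $\langle gv_e\rangle_X$ vanish identically in $\varepsilon,\lambda,\kappa_1,\kappa_2$. By (14),

$$M_{r,n}\,\langle gU_{n-r}\rangle=0\qquad\text{for all }r\text{, all odd }n\text{, and all }g. \tag{16}$$

We must deduce $\hat S_a$ or $\hat S_b$.

**Lemma 1.** *If $U$ is analytic and not even, then for some $g$ of the form (3) we have $\langle gU_m\rangle\ne0$ for all large odd $m$. If $U$ attains its maximum or minimum once per period, one may take $\kappa_2=0$.*

*Proof.* There is a point $X_*$ at which the pair $(U,U'^2)$ takes a value that it takes nowhere else on the circle. Indeed, let $X_j(z)$ be the local inverses of $U$ over an interval of regular values. If $|X_j'|\equiv|X_k'|$ with $j\neq k$, then $X_k=\pm X_j+\mathrm{const}$. By analyticity $U$ would have a smaller period or be even. So for generic $z$ the numbers $|U'(X_j(z))|$ are distinct.

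Suppose that $\langle g(X)U(X+s)\rangle$ were even in $s$ for all $\kappa_1,\kappa_2$. Differentiating in these parameters, we could replace $g$ by any polynomial in $(U,U'^2)$, and hence by any continuous function of this pair. Concentrating the weight at $X_*$ would make $U(X_*+s)$ even, a contradiction. With a single maximum or minimum, take that point as $X_*$ and use functions of $U$ alone.

So for some $g$ the numbers $b_k=\operatorname{Im}(\hat g_k^*\hat U_k)$ do not all vanish. For odd $m$ we have $\langle gU_m\rangle=\pm2\sum_{k>0}b_kk^{-m}$. The first nonzero term dominates for large $m$. ∎

For a periodic function $\zeta$, let $\mu_s[\zeta]$ be the joint distribution of

$$\big(\zeta(t+s)-\zeta(t),\ \dot\zeta(t)\big),$$

with $t$ uniform. Put $\check\xi(t)=\xi(-t)$. Replacing $\xi$ by $\check\xi$ turns $M_r(s)$ into $M_r(-s)$. Hence

$$M_r(s)-M_r(-s)=\sum_{j=0}^r\binom rj(-s)^j\,\Delta_{r,j}(s), \tag{17}$$

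where $\Delta_{r,j}$ is the moment of order $(r-j,j)$ of $\mu_s[\xi]-\mu_s[\check\xi]$. Each $\Delta_{r,j}$ is periodic in $s$.

Let $r$ be odd. Differentiating (16) in $\kappa_1$ at $g=1$ gives $M_{r,n}=0$ for all odd $n$, because $n-r$ is even. As $M_r$ is analytic, (17) vanishes. So $\Delta_{r,j}=0$ for every odd $r$.

**Even $U$.** The signed measure $\mu_s[\xi]-\mu_s[\check\xi]$ has compact support and no moments of odd total order. It is therefore invariant under reflection through the origin:

$$\mu_s[\xi]+\mu_s[-\check\xi]=\mu_s[\check\xi]+\mu_s[-\xi].$$

Thus the support of $\mu_s[\xi]$ lies in the union of the supports of $\mu_s[\check\xi]$ and $\mu_s[-\xi]$. Fix $t_1$. For every $s$ there are $\zeta\in\{\check\xi,-\xi\}$ and $t_2$ with

$$\dot\zeta(t_2)=a(t_1),\qquad \zeta(t_2+s)-\zeta(t_2)=\xi(t_1+s)-\xi(t_1).$$

The first condition allows only finitely many pairs $(\zeta,t_2)$, independently of $s$. One pair must serve for infinitely many $s\in[0,2\pi]$, and by analyticity it serves for all $s$. Hence $a(t_1+s)\equiv\dot\zeta(t_2+s)$. By (2), $\zeta=\check\xi$ gives $\hat S_b$, and $\zeta=-\xi$ gives $\hat S_a$.

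**Non-even $U$.** Now let $r$ be even. By Lemma 1 and (16), $M_{r,n}=0$ for all large odd $n$. So (17) is a polynomial in $s$, and each $\Delta_{r,j}$ is constant. It vanishes at $s=0$, because $D_0=0$ and $r$ is even.

All moments now agree, so $\mu_s[\xi]=\mu_s[\check\xi]$. The preceding argument applies with $\zeta=\check\xi$ only, and gives $\hat S_b$. This proves Theorem 1. ∎

## V. The Maxwell and Gibbs cases

For these ensembles the first order in $\varepsilon$ averages to zero. By (4), the $\varepsilon^2$ coefficient of $\mathcal J_\vartheta$ is

$$\langle v_e^{(2)}\rangle_X-\vartheta\,\partial_Q\big(\langle Uv_e^{(1)}\rangle_X/Q\big).$$

Inserting (14) and (15), the coefficient of $\varepsilon^2\lambda^rQ^{-n-2}$ for even $n\ge2$ is

$$\frac{(n+1)(n-1)!}{2\,r!}\,\langle UU_{n-r-1}\rangle\,\big(nB_{r,n}-2\vartheta M_{r,n-1}\big). \tag{18}$$

For $n\le r$ the last factor is zero and there is no such term.

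Suppose that all these coefficients vanish, and let $r$ be odd. The average in (18) is nonzero, so the analytic function $G=B_r'-2\vartheta M_r$ is even in $s$.

Put $m_r(s)=\langle D_s^r\rangle$. This function is periodic and odd in $s$. Expand $B_r$ by the binomial formula, and use $\int_0^sa(\tau+s')\,ds'=D_s(\tau)$. The first term of $B_r$ contributes $(1-r)s\,m_r$ and the second contributes $s\,m_r$. All remaining terms have the form $s^j$ times a periodic function, with $j\ge2$. Therefore

$$G(s)=(2-r-2\vartheta)\,m_r(s)+\sum_{j\ge1}s^jG_j(s),$$

with periodic $G_j$. Evenness of $G$ requires the first term to be even, and hence zero.

For $r\ge3$ the prefactor does not vanish, and $m_1=0$ in any case. So all odd moments of $D_s$ vanish, and $D_s$ has a symmetric distribution for every $s$. Theorem 2 now follows from the next lemma.

**Lemma 2.** *If $\xi$ is analytic and $D_s$ has a symmetric distribution for every $s$, then $E$ has $\hat E_s$ or $\hat E_{sh}$.*

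*Proof.* For $\zeta=\pm\xi$ put $D=\zeta(t+s)-\zeta(t)$. Let $\phi(s,D)$ be a test function supported in $0<s<2\pi$. By hypothesis, the integral

$$\int_0^{2\pi}dt\int ds\;\phi(s,D)\,e^{i\Lambda(D-zs)}$$

is the same for both signs of $\zeta$.

Take $z$ in a small interval near zero that consists of regular values of both $a$ and $-a$. Let $t_j(z)$ be the solutions of $\dot\zeta=z$ on the circle, so that $t_j'=1/\ddot\zeta(t_j)$. The stationary points of the phase are the ordered pairs $(t,t+s)=(t_j,t_k)$ with $j\ne k$. They are nondegenerate, and lie at $s_{jk}=t_k-t_j$ modulo $2\pi$.

As $\Lambda\to\infty$, each pair contributes $2\pi A_{jk}/\Lambda$ times the value of the integrand there, where

$$|A_{jk}|=|t_j't_k'|^{1/2}.$$

We can localize $\phi$ near any point $(s,D)$ and then sum over $D$. So the sum of $A_{jk}$ over all pairs with a given value of $s_{jk}$ is the same for both signs of $\zeta$.

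Consider the finitely many analytic functions $s_{jk}$ and $\pm t_j'$, for both signs of $\zeta$. Choose $z$ so that any two of them that agree at $z$ agree identically. For a given sign the numbers $t_j'(z)$ are then distinct, since $t_j'\equiv t_k'$ would give $a$ a smaller period. Call the largest $b_+>0$ and the smallest $-b_-<0$.

The largest slope $s_{jk}'=t_k'-t_j'$ equals $b_++b_-$ and belongs to exactly one pair. No other pair has the same value $s_{jk}(z)$, so the amplitude of this pair cannot cancel. The opposite sign of $\zeta$ must therefore have a pair with the same function $s_{jk}$.

Exchanging the two signs shows that their largest slopes are equal and that the two extremal pairs correspond. Comparing amplitudes shows that $b_+b_-$ is also the same for both signs. Hence so is the set $\{b_+,b_-\}$.

It follows that a local inverse of $-a$ and a local inverse of $a$ have identical derivatives up to sign. Thus $-a(\tau\pm t)=a(t)$ on an interval, and by analyticity everywhere. Now apply (2). ∎

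## VI. Size and direction of the current

### A field that breaks both symmetries

Consider the terms of (7) without time derivatives. They depend on the field only through $\lambda[a(t)-a(t_0)]$, so exchanging $t$ and $t_0$ shows that they are even in $\lambda$. By (8) they have odd $l$ and carry no current.

Among the other products of time averages with odd $r+d$, the lowest nonvanishing one is $\langle a\dot a^2\rangle=-\frac12\langle a^2\ddot a\rangle$, with $r+d=5$. Since $q\ge2$, Eq. (8) gives $\nu\ge8$, as stated in Theorem 2.

At this order only $q=2$, $r=3$ contributes. From

$$\langle D_s^3\rangle=s^3\langle a^3\rangle-\tfrac14s^5\langle a\dot a^2\rangle+O(s^7)$$

we find $B_{3,6}=-\frac14\langle a\dot a^2\rangle$. Also $M_{3,5}=0$. So (18) gives, for both ensembles,

$$\mathcal J_\vartheta(Q)=105\,\varepsilon^2\lambda^3\langle U_1^2\rangle\langle aE^2\rangle\,Q^{-8}+O(Q^{-10}). \tag{19}$$

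If $\langle aE^2\rangle\ne0$, there are no exceptional amplitudes other than $\varepsilon\lambda=0$.

For example, take the potential $-\cos X$ and the field $E_1\cos\omega t+E_2\cos(2\omega t+\alpha)$ of Ref. [3]. In the original units the leading term is

$$\frac{315}{16}\,\frac{E_1^2E_2\sin\alpha}{\omega\,Q^8}.$$

In this model both currents are therefore nonzero, apart from isolated temperatures, at *every* frequency and for *all* $E_1,E_2,\alpha$ that break the symmetries.

### A field with $\hat E_{sh}$ in a non-even potential

Theorem 1 covers this case. We now ask what the Maxwell ensemble does.

Averages of odd degree in $a$ now vanish. So do averages with a single derivative, and quadratic averages with an odd number of derivatives. A term with even $l$ thus needs $r\ge4$ and $d\ge3$. By (15) it also needs $q\ge3$. So $l\ge12$.

Let $L=\partial_t+c\,\partial_X$. Equation (5) gives

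$$L\,\partial_Iw_1=-\partial_Xw_1,\qquad L\,\partial_X^{-1}w_2=-\tfrac12\big(w_1^2-\langle w_1^2\rangle_X\big).$$

Integration by parts shows that the $\varepsilon^3$ coefficient of $K$ is $\langle w_1w_2\rangle=\frac16\partial_I\langle w_1^3\rangle$. By (10), the part of $\langle w_1^3\rangle$ with three time derivatives is

$$\langle y_1^3\rangle\langle U_1^3\rangle+6\langle y_0y_1y_2\rangle\langle UU_1U_2\rangle+3\langle y_0^2y_3\rangle\langle U^2U_3\rangle .$$

The three time averages equal $-1$, $1$ and $-3$ times $\langle\dot c^3c^{-9}\rangle$, and $\langle UU_1U_2\rangle=-\frac12\langle U_1^3\rangle$. The sum is therefore $-\Theta\langle\dot c^3c^{-9}\rangle$, where

$$\Theta=4\langle U_1^3\rangle+9\langle U^2U_3\rangle .$$

Two other terms of order $\varepsilon^3$ occur in (6). The one linear in the $\varepsilon^1$ part of $c_0$ has zero $X$-average. The $\varepsilon^3$ part of $c_0$ contains no undifferentiated $a$, so it has $r\le3$ when $d=3$ and does not contribute. The part of $\langle v^{(3)}\rangle_X$ with $d=3$ is thus

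$$-15\,\Theta\,\lambda^3\big\langle\dot a(t)^3\,[P+\lambda a(t)-\lambda a(t_0)]^{-11}\big\rangle_{t,t_0},$$

and

$$\mathcal J_0(Q)=165\,\varepsilon^3\lambda^4\,\Theta\,\langle a\dot a^3\rangle\,Q^{-12}+O(Q^{-14}). \tag{20}$$

For $U=\cos X+b\cos(2X+\varphi)$ one finds $\Theta=\frac{87}{32}b\sin\varphi$. This vanishes only when $U$ is even. Whenever the coefficient in (20) is nonzero, the Maxwell current is nonzero apart from isolated temperatures.

### Current reversal

Let $\Omega$ be the invariant region between two tori of Sec. III near $I=\pm\Lambda$. Birkhoff's theorem gives $\int_\Omega(V-P)=0$. By (6),

$$V-P=-\lambda a(t)+O(1/|P|).$$

The tori lie within $O(1/\Lambda)$ of $P=\pm\Lambda+\lambda a(t)$. Replacing $\Omega$ by $|P-\lambda a|<\Lambda$ therefore changes the integral by $O(1/\Lambda)$. So does the further replacement by $|P|<\Lambda$, because both strips have the same width at each $t$. Letting $\Lambda\to\infty$, we obtain

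$$\int_0^\infty\mathcal J_0(Q)\,dQ=0. \tag{21}$$

Hence $\mathcal J_0$ takes both signs under the hypotheses of Theorem 2, and whenever the coefficient in (19) or (20) is nonzero. The slower particles, including those in the stochastic layer, carry a net current opposite to that of the fast ones.

## VII. Discussion

The closest earlier study is that of Itin and Neishtadt [5], who asked for sufficient conditions on $U$ and $E$. Using perturbation theory at high frequency, they found that $\langle a^3\rangle\ne0$ suffices, extending the two-harmonic calculation of Ref. [3]. Their law $Q^{-6}$ applies for $1\ll Q\ll\omega$. At fixed frequency and $Q\to\infty$ that term is absent, and (19) takes over. Leoncini, Neishtadt and Vasiliev [4] treated slow driving by adiabatic theory. Cuesta, Quintero and Alvarez-Nodarse [7] derived the form of the dependence of the current on the phases of the harmonics, which does not decide whether its coefficients vanish. Theorems 1 and 2 hold at any fixed frequency and for every analytic waveform, including those for which any given number of low-order coefficients vanish.

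Several ingredients come from other work. The use of the twist theorem to bound the velocity in (1) is due to Levi and to You [8]. Equation (21) is a form of the sum rule of Schanz, Otto, Ketzmerick and Dittrich [9]. Lemma 2 recovers a curve from the singular part of its autocorrelation, an idea related to work on the covariogram problem [10].

Additional symmetries are known or have been reported for overdamped ratchets [11,12]. Theorem 1 shows that no further condition on analytic $U$ and $E$ suppresses the current identically in the dissipationless case.

The power law in Theorem 2 fails for some fields that are only smooth. Let $a$ consist of four copies of a narrow even bump, with alternating signs and disjoint supports. The coefficients of (7) do not depend on the positions of the bumps. They agree with those of a symmetric arrangement, so $\mathcal J_\vartheta$ decays faster than any power. Yet both symmetries are broken when the four gaps are all different.

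Some questions remain open. For the Maxwell ensemble itself, the case of a field with $\hat E_{sh}$ in a non-even potential is settled here only when $\Theta\langle a\dot a^3\rangle\ne0$. In general it uses the modulated densities of Theorem 1. We have also not determined the velocity of an individual chaotic trajectory, or treated friction.

## References

[1] P. Reimann, Phys. Rep. **361**, 57 (2002).

[2] S. Denisov, S. Flach and P. Hänggi, Phys. Rep. **538**, 77 (2014), Secs. 3.1 and 3.2.

[3] S. Flach, O. Yevtushenko and Y. Zolotaryuk, Phys. Rev. Lett. **84**, 2358 (2000).

[4] X. Leoncini, A. Neishtadt and A. Vasiliev, Phys. Rev. E **79**, 026213 (2009).

[5] A. P. Itin and A. I. Neishtadt, Phys. Rev. E **86**, 016206 (2012); arXiv:1202.5616.

[6] J. Moser, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 1 (1962). For the form with an arbitrary angle, see R. Ortega, *Twist mappings, invariant curves and periodic differential equations*, in *Nonlinear Analysis and its Applications to Differential Equations* (Birkhäuser, Boston, 2001).

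[7] J. A. Cuesta, N. R. Quintero and R. Alvarez-Nodarse, Phys. Rev. X **3**, 041014 (2013).

[8] M. Levi, Ergodic Theory Dynam. Systems **10**, 777 (1990); J. You, J. Differential Equations **85**, 54 (1990).

[9] H. Schanz, M.-F. Otto, R. Ketzmerick and T. Dittrich, Phys. Rev. Lett. **87**, 070601 (2001).

[10] G. Bianchi, F. Segala and A. Volčič, J. Differential Geom. **60**, 177 (2002).

[11] P. Reimann, Phys. Rev. Lett. **86**, 4992 (2001).

[12] D. Cubero and F. Renzoni, Phys. Rev. Lett. **116**, 010602 (2016).
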